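# Recovering Every Low-Rank Matrix from Errors and Erasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for recovering a low-rank matrix from a few grossly corrupted entries assume incoherence, or else pay for the size of the largest entry. We show that neither is needed. A polynomial-time algorithm recovers 99% of the rows and columns of *every* $n\times n$ matrix of rank $r$ from $O(n(r^2+r\sqrt{\log n}))$ entries, when any fixed fraction below $1/2$ of them, at random locations, is arbitrarily corrupted. The same theorem covers deterministic sampling patterns, adversarially placed errors, and random-sign errors on almost all entries. Under symmetric heavy-tailed noise it attains the optimal rate. We then recover *all* entries whenever the row and column spaces contain no sparse vector, a condition that is necessary. For bounded rank we find the exact sampling threshold and attain it in polynomial time. It depends on the matrix only through a Hamming distance, and coherence plays no role.

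## I. Introduction

A low-rank matrix is highly redundant, so one expects it to survive both the loss of most entries and the corruption of many that remain. For *incoherent* matrices, convex programming makes this true. It corrects erasures [2], errors [3], [4], and both together. Chen, Jalali, Sanghavi and Caramanis [1], and independently Li [5], showed that $n\,\mathrm{polylog}(n)$ entries suffice for small rank even if a constant fraction is wrong. Later work added speed and stability [6]–[8], and the optimal erasure-only rate is now known [9], [10].

All these results assume incoherence. The usual justification is that a sparse low-rank matrix cannot be told apart from errors. But incoherence excludes far more than sparse matrices. The rank-one matrix $(2^{i+j})$ has no zero entry and is exactly as redundant as the all-ones matrix, yet its coherence is of order $n$. Kelner, Li, Liu, Sidford and Tian [11] asked what can be recovered from a rank bound alone. For erasures and noise of bounded norm, they recovered 99% of the rows and columns. Gross errors create a new difficulty: a huge observed value may be an error, or it may be the truth.

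We prove three theorems. Theorem 1 is a unified guarantee in the spirit of [1], allowing random and deterministic errors and erasures together with dense noise. It assumes no structure beyond the rank, and it recovers the matrix outside a small set of rows and columns.

Theorem 2 removes that set when the row and column spaces have no sparse vector. The $n\,\mathrm{polylog}(n)$ conclusion of [1] therefore holds under the condition that incoherence was introduced to enforce.

Theorem 3 gives the sharp threshold for bounded rank. Below it no estimator succeeds, and above it our algorithm does.

The algorithm repeatedly solves a program of the type studied in [1], rescaling rows and columns between solves. The proof constructs no dual certificate. Its main observation is that an oversized solution must put a constant share of its mass on rows and columns that are scaled wrongly. Each failure of the program thus tells us how to rescale.

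## II. Main Contributions

### A. Setup

We write $\|\cdot\|$, $\|\cdot\|_*$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ for the operator, nuclear, Frobenius and largest-entry norms. The $l$-th singular value is $\sigma_l$, the entrywise product is $\circ$, and $\mathbf J$ is the all-ones matrix. A *line* is a row or a column. Given a weight $s_a$ for each of the $2n$ lines, $s\star Y$ is the matrix with entries $s_is_jY_{ij}$, where $i$ is a row and $j$ is a column.

**The problem:** The unknown $B^*\in\mathbb R^{n\times n}$ has rank at most $r$. We are given a bound $M\ge\|B^*\|_\infty$, which affects only the running time, through its logarithm. We see values $C_{ij}$ on an arbitrary fixed pattern $\Phi$. They arise as follows.

- *Noise.* Initially $C_{ij}=B^*_{ij}+\xi_{ij}$. The $\xi_{ij}$ are independent and symmetric, and $\mathbb P(|\xi_{ij}|\le\nu)\ge\rho$. They need not have moments or a common law.
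- *Random errors.* Each entry joins a set $\Omega_{\rm r}$ with probability at most $\tau$, independently of everything else.
- *The adversary.* After seeing all this, an adversary picks $\Omega_{\rm d}\subseteq\Phi$ with at most $d$ entries per line, and overwrites $C$ arbitrarily on $\Omega_{\rm r}\cup\Omega_{\rm d}$.

Put $\alpha=(1-\tau)\rho$. We assume $\tau\le(1-\epsilon)\alpha$ for a fixed $\epsilon\in(0,1/2]$, on which implied constants may depend. Without noise, this allows any fixed $\tau<1/2$. Put $\beta=\epsilon\alpha/2$.

**The pattern:** Let $W\ge0$ be any fixed matrix supported on $\Phi$. For a large absolute constant $c_0$, define
$$\Delta=\frac{c_0}{\beta}\Big(\|W-\mathbf J\|+\sqrt n+\big(d+\sqrt{\log n}\big)\|W\|_\infty\Big).$$
The best $W$ can be found by convex programming. If each entry lies in $\Phi$ independently with probability $p$, then $W=\mathbf 1_\Phi/p$ gives, with probability at least $1-n^{-10}$,
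$$\Delta=O\Big(\frac{\sqrt{np}+\sqrt{\log n}+d}{\alpha p}\Big).\tag{1}$$
See Appendix A. The same bound holds for every pattern containing a bipartite Ramanujan graph of degree $np$.

**The algorithm:** Change units so that $\nu=\epsilon/2$, and then enlarge $M$ if needed so that $M\ge2$. Set
$$k=10^7r\Delta,\qquad K=k+\frac{2\tau^2n^2}{\alpha\beta\Delta}.$$
Let $\psi(t)=\max(-1,\min(t,1))$, and let $h$ be the Huber loss, so $h'=\psi$ and $h(0)=0$. The algorithm keeps a matrix $X$ and weights $s\in(0,1]^{2n}$, and uses the convex program
$$\min_F\quad \beta^{-1}\sum_{(i,j)\in\Phi}W_{ij}\,s_is_j\,h(C_{ij}-F_{ij})+4\Delta\,\|s\star(F-X)\|_*.\tag{2}$$
For a matrix $P$ with one row $P_a$ per line, the operation Shrink$(P)$ multiplies each $s_a$ by $e^{-\pi_a}$, where $\pi_a=\|P_a\|_2^2/\|P\|_F^2$.

Start from $X=0$ and $s_a=1/(nM)$. Let $T$ be the least odd integer exceeding $2n\log(nM)$. For $t=1,\dots,T$, do the following.

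1. *Fit.* Solve (2), and take an SVD $Z=s\star(F-X)=U\Sigma V^\top$. If $\|Z\|_*>3K/4$, apply Shrink to $\binom UV\Sigma^{1/2}$ and repeat this step. Otherwise set $F_t=F$.
2. *Compress.* While $\sigma_{3r}(s\star F_t)>K/(100r)$, apply Shrink to $\binom UV$, where $U,V$ hold the top $3r$ singular vectors of the current $s\star F_t$. Then redefine $X$ so that $s\star X$ is a best rank-$3r$ approximation of $s\star F_t$.
3. *Zoom.* Replace each $s_a$ by $\min(2s_a,1)$.

The output $\hat B$ is the entrywise median of $F_1,\dots,F_T$.

### B. Unified Guarantee for Every Matrix

**Theorem 1.** *With probability at least $1-n^{-10}$, the following holds for all $B^*$ as above and all choices of the adversary. The algorithm runs in time polynomial in $n$, the input length and $\log(2+M/\nu)$. There is a set $\mathcal E$ of $O(r\Delta)$ lines such that*
$$\Big(\sum_{i,j\notin\mathcal E}(\hat B_{ij}-B^*_{ij})^2\Big)^{1/2}=O\Big(\nu\sqrt r\,\Delta+\frac{\nu\,\tau^2n^2}{\alpha^2\sqrt r\,\Delta}\Big).\tag{3}$$
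*Suppose also that $B^*$ has integer entries and $\mathbb P(\xi_{ij}=0)\ge\rho$. Then taking $\nu=c/n^2$ for a small constant $c$, and rounding, gives $\hat B_{ij}=B^*_{ij}$ for all $i,j\notin\mathcal E$.*

**Remark.** Consider random sampling, so that (1) holds.

(a) Without noise, and for any fixed $\tau<1/2$, recovery is exact on 99% of the lines once $np\gtrsim r^2+r\sqrt{\log n}$ and $d\lesssim np/r$.

(b) Errors with random signs can be counted as noise. If $np\ge\log n$, a fraction $1-\rho$ of them is tolerated whenever $np\rho^2\gtrsim r^2$. So almost all entries may be wrong.

(c) For $\tau=d=0$, constant $\rho$ and $np\ge\log n$, the bound (3) is $O(\nu\sqrt{rn/p})$. This is optimal even for Gaussian noise, and even if $n/8$ lines may be discarded (Appendix C). We do not claim that the second term of (3) is optimal.

(d) Exceptional lines are unavoidable, and the algorithm does not identify them. For $\log n\lesssim d\le np/r$, the adversary can wipe out $r$ diagonal blocks of side $\lfloor d/(2p)\rfloor$, so the contribution $rd/p$ is necessary.

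(e) The dependence $np\gtrsim r^2$ is worse than the linear dependence in [1]. However, our class contains shuffled block-diagonal $0/1$ matrices. Recovering these is a form of community detection with $r$ communities, where efficient algorithms are conjectured to need $np\gtrsim r^2$ [12]; see also [13]. We do not prove such a lower bound.

**Comparison with previous work.** To our knowledge, no published efficient algorithm handles gross errors under a rank bound alone. The closest result is [11], from which we take the goal of recovery outside a few lines. It uses $n^{1+o(1)}r$ random entries, but its error is governed by the Frobenius norm of the perturbation, so one unbounded error voids it. The estimators of [14], [15] tolerate outliers without incoherence. Their error bounds grow with a bound on $\|B^*\|_\infty$ and do not vanish with the noise. Coherent matrices can also be completed by adapting the sampling to their leverage scores [16]; here the pattern is given.

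Several ideas have precedents. Row and column weighting for coherent completion and robust PCA was proposed in [17]. Rescaling to spread out a subspace goes back to Forster [18], and is used in [19] for regression with randomly located errors and *known* covariates. Our potential argument resembles filtering in robust statistics [20].

### C. Recovery of All Entries

Let $\delta(B^*)n$ be the least number of nonzero coordinates of a nonzero vector in the row space or column space of $B^*$. We call $\delta(B^*)$ the *distance*. A $\mu$-incoherent matrix has distance at least $1/(\mu r)$. There is no converse, since $(2^{i+j})$ has distance $1$.

The next two theorems use the *Bernoulli model*. Independently, each entry is observed with probability $p$, and an observed entry is corrupted with probability $\tau$. Here $\tau<1/2$ is fixed. A corrupted entry shows $A_{ij}$, where $A$ is an arbitrary fixed rational matrix that may depend on $B^*$. The other observed entries show $B^*_{ij}$.

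**Theorem 2.** *Let $B^*$ be an integer matrix of rank at most $r$ and distance at least $\delta$, where $r$ and $\delta$ may vary with $n$. There is a constant $c_\tau$ such that, if*
$$np\ge c_\tau(r/\delta)^4\log n,$$
*a randomized polynomial-time algorithm outputs $B^*$ with probability $1-o(1)$.*

**Remark.** A distance assumption is necessary. Adding a sparsest vector of the row space to one row does not increase the rank, and goes unseen with probability $(1-p)^{\delta n}$ when that vector has $\delta n$ nonzero coordinates. The exponent $4$ is probably not optimal.

### D. The Sharp Threshold

**Theorem 3.** *Fix $r$, $\tau<1/2$, and $\delta,\zeta\in(0,1]$. Let $B^*$ range over a sequence of integer matrices of rank $r$ with $\delta(B^*)\to\delta$. Put*
$$p^*=\frac{\log n}{\delta\,(\sqrt{1-\tau}-\sqrt\tau)^2\,n}.$$

*(a) If $p\ge(1+\zeta)p^*$, a randomized polynomial-time algorithm outputs $B^*$ with probability $1-o(1)$, for every $A$.*

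*(b) If $p\le(1-\zeta)p^*$, every estimator fails with probability $1-o(1)$ on some pair $(B',A)$. Here $B'$ is an integer matrix of rank $r$ and distance at least $\delta-o(1)$ that differs from $B^*$ in at most $n/\log n$ lines.*

**Comparison with previous work.** For rank-one sign matrices, $p^*$ is the threshold of the censored block model [21], [22]. Theorem 3 extends it to every bounded-rank matrix whose distance is bounded away from zero. The guarantees of [1], [5] require $np\gtrsim\mu r$, which is impossible when $\mu$ is of order $n$ and $p\to0$.

## III. Proof of Theorem 1

We may assume $k<2n$, since otherwise every line may be put in $\mathcal E$. Then $\Delta\le n$ and $3r\le n$. We treat the convex programs and SVDs as exact, and deal with rounding in Appendix D. We often use that $\sigma_l(u\star Y)\le\sigma_l(Y)$ for all $l$ when $0\le u\le1$. The proof has five steps.

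### A. Step 1: A Property That Holds at Every Scale

Define $G(F)_{ij}=\beta^{-1}W_{ij}\psi(C_{ij}-F_{ij})$ on $\Phi$, and zero elsewhere. Put $\phi(y)=\min(y^2,|y|)$ and $\phi_W(Y)=\sum W_{ij}\phi(Y_{ij})$. Say that $Y$ is *dominated* by $H$ if $Y_{ij}=c_{ij}H_{ij}$ with all $c_{ij}\in[0,1]$.

**Lemma 1.** *With probability at least $1-n^{-10}$, for all $B^*$, all $F$, all choices of the adversary, and all $Y$ dominated by $B^*-F$ with $\|Y\|_*\le K$,*
$$\langle G(F),Y\rangle\ge\phi_W(Y)-\Delta K.\tag{4}$$

The proof is in Appendix A. From now on we assume this event, and the argument is deterministic. Scaling a larger $Y$ down to nuclear norm $K$ shows that every dominated $Y$ satisfies
$$\langle G(F),Y\rangle\ge-\Delta\max(K,\|Y\|_*).\tag{5}$$

### B. Step 2: Shadow Weights and a Potential

The algorithm cannot know whether its weights make the residual small. We therefore keep, for the analysis only, *shadow weights* $0<w\le s$. Initially $w=s$. We maintain the following invariant at the start of each round and throughout Fit:
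$$\|w\star(B^*-X)\|_*\le K/4.\tag{6}$$
It holds initially because $\|B^*\|_*\le n^2M$.

Write $\omega=w/s$ and $D=\operatorname{diag}(\omega)$. Define
$$\Psi=\sum_a\log\frac1{s_a}+200\sum_a\log\frac{s_a}{w_a}\ \ge0.$$
After each Shrink we replace $w_a$ by $\min(w_a,s_a)$. This does not increase $w$, so it preserves all upper bounds on the singular values of any $w\star Y$.

Call Shrink$(P)$ *justified* if, just before it, $\|(I-D)P\|_F^2\ge\|P\|_F^2/100$.

**Lemma 2.** *A justified Shrink lowers $\Psi$ by at least $1$.*

*Proof.* The first sum rises by $\sum_a\pi_a=1$. The term $\log(s_a/w_a)$ falls by
$$\min\big(\pi_a,\log(1/\omega_a)\big)\ge\pi_a(1-\omega_a)^2.$$
These amounts total at least $1/100$, so $\Psi$ falls by at least $2-1$. ∎

### C. Step 3: The Fitting Loop

In the variable $Z=s\star(F-X)$, the loss in (2) has gradient $-G$, where $G=G(F)$. The weights $s$ cancel. Optimality therefore gives
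$$\|G\|\le4\Delta,\qquad\langle G,Z\rangle=4\Delta\|Z\|_*.\tag{7}$$

**Lemma 3.** *Every Shrink in Fit is justified. When Fit ends, $Y=w\star(B^*-F_t)$ satisfies $\|Y\|_*\le K$ and $\phi_W(Y)\le5\Delta K$.*

*Proof.* Let $z=\|Z\|_*$. The matrix
$$Y=w\star(B^*-F)=w\star(B^*-X)-\omega\star Z$$
is dominated by $B^*-F$, and (6) gives $\|Y\|_*\le K/4+z$. If $z\le3K/4$, then $\|Y\|_*\le K$, and (4) and (7) give $\phi_W(Y)\le5\Delta K$.

Now let $z>3K/4$. Put $P=\binom UV\Sigma^{1/2}$, so that $\|P\|_F^2=2z$, and put $E=(I-D)P$. Suppose the Shrink is not justified, so $\|E\|_F<\|P\|_F/10$. Define
$$Q=4\Delta I-\begin{pmatrix}0&G\\G^\top&0\end{pmatrix}.$$
By (7), $0\preceq Q\preceq8\Delta I$ and $\operatorname{tr}(P^\top QP)=0$. Hence $QP=0$. Since $DP=P-E$,
$$2\langle G,\omega\star Z\rangle=4\Delta\|P-E\|_F^2-\operatorname{tr}(E^\top QE)\ge4\Delta(0.81-0.02)\cdot2z.$$
So $\langle G,\omega\star Z\rangle\ge3\Delta z$. Together with (5), (6) and (7), this yields
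$$-\Delta(K/4+z)\le\langle G,Y\rangle\le\Delta K-3\Delta z.$$
Thus $z\le5K/8$, a contradiction. ∎

The next lemma shows that the remaining error lives on few lines. It passes from $W$ to $\mathbf J$ through an entrywise square, as in [23].

**Lemma 4.** *Suppose $\|Y\|_*\le K$ and $\phi_W(Y)\le5\Delta K$. There is a set $S$ of at most $k$ lines such that the matrix $Y_0$, obtained from $Y$ by zeroing these lines, satisfies*
$$\|Y_0\|_F^2\le1.2\cdot10^{-6}K^2/r.\tag{8}$$

*Proof.* By the SVD, $Y_{ij}=\langle y_i,y_j\rangle$ for vectors $y_a$, one per line, with $\sum_a\|y_a\|_2^2\le2K$. Put $\theta=2K/k\ge1$ and $S=\{a:\|y_a\|_2^2>\theta\}$. Then $|S|\le k$ and $\|Y_0\|_\infty\le\theta$, so $(Y_0)_{ij}^2\le\theta\phi(Y_{ij})$. The vectors $y_a\otimes y_a$ factor $Y_0\circ Y_0$, so
$$\|Y_0\circ Y_0\|_*\le\tfrac12\sum_{a\notin S}\|y_a\|_2^4\le\theta K.$$
Since $\|W-\mathbf J\|\le\Delta$,
$$\|Y_0\|_F^2=\langle W,Y_0\circ Y_0\rangle+\langle\mathbf J-W,Y_0\circ Y_0\rangle\le6\theta\Delta K=12\Delta K^2/k.\qquad∎$$

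When Fit ends, we apply Lemma 4 and divide $w_a$ by $1200$ for each $a\in S$. This raises $\Psi$ by at most $200k\log1200\le1500k$.

The new $w\star(B^*-F_t)$ is $Y_0$ plus three submatrices of $Y$, each multiplied by at most $1/1200$. Let $\|\cdot\|_{(4r)}$ be the norm given by the sum of the $4r$ largest singular values. Then
$$\|w\star(B^*-F_t)\|_{(4r)}\le2\sqrt r\,\|Y_0\|_F+K/400\le K/200.\tag{9}$$
This bound persists throughout Compress.

### D. Step 4: The Compression Loop

**Lemma 5.** *Every Shrink in Compress is justified.*

*Proof.* Write $N=s\star F_t=U\Sigma V^\top+N_1$, where $U\Sigma V^\top$ is the top rank-$3r$ part. Let $\sigma=\sigma_{3r}(N)>K/(100r)$. Write $(I-D)\binom UV=\binom{E}{E'}$, and suppose that $\|E\|_F^2+\|E'\|_F^2<6r/100$.

Then $E$ and $E'$ together have fewer than $r$ singular values above $1/4$. Delete those singular components to obtain $E_0$ and $E_0'$, of norm at most $1/4$. Because $U^\top N_1=0$ and $N_1V=0$,
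$$(U-E_0)^\top N(V-E_0')=(I-E_0^\top U)\,\Sigma\,(I-V^\top E_0')+E_0^\top N_1E_0'.$$
As $\|N_1\|\le\sigma$, all $3r$ singular values of this matrix are at least $(9/16-1/16)\sigma=\sigma/2$. It differs by a matrix of rank less than $r$ from
$$(U-E)^\top N(V-E')=U^\top(w\star F_t)V.$$
Hence $\sigma_{2r}(w\star F_t)\ge\sigma/2$. Since $w\star B^*$ has rank at most $r$, we get $\sigma_r(w\star(B^*-F_t))\ge\sigma/2>K/(200r)$. This contradicts (9). ∎

When Compress ends, $\|s\star(F_t-X)\|\le K/(100r)$. The matrix $w\star(B^*-X)$ has rank at most $4r$, so its nuclear norm equals its $\|\cdot\|_{(4r)}$ norm. By (9),
$$\|w\star(B^*-X)\|_*\le\frac K{200}+4r\cdot\frac K{100r}=\frac{9K}{200}.$$
At Zoom we replace $w_a$ by $\min(2w_a,1)$. This keeps $w\le s$ and multiplies the last norm by at most $4$. Since $36/200<1/4$, the invariant (6) holds for the next round.

### E. Step 5: Counting the Exceptional Lines

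Let $\mathcal E_t$ be the set of lines with $w_a\le1/2$ just before the $t$-th Zoom. Write
$$\Psi=\sum_a\log(1/w_a)+199\sum_a\log(s_a/w_a).$$
Zoom increases none of these terms, and it lowers $\log(1/w_a)$ by $\log2$ for each $a\in\mathcal E_t$. Initially $\Psi\le T$. It rises by at most $1500k$ per round, and it is never negative. By Lemmas 2, 3 and 5,
$$\#\{\text{Shrinks}\}+\log2\sum_{t=1}^T|\mathcal E_t|\le1501\,kT.\tag{10}$$
So every loop ends, and the number of steps is polynomial.

The set $\mathcal E_t$ contains that round's set $S$. Any other line had $w_a>1/2$ when Fit ended. Hence $|B^*_{ij}-(F_t)_{ij}|\le4|(Y_0)_{ij}|$ for $i,j\notin\mathcal E_t$, and (8) gives
$$\sum_{i,j\notin\mathcal E_t}(B^*-F_t)_{ij}^2\le K^2/(4r).\tag{11}$$

Let $\mathcal E$ consist of the lines lying in at least $T/8$ of the sets $\mathcal E_t$. By (10), $|\mathcal E|=O(k)=O(r\Delta)$.

Fix $i,j\notin\mathcal E$. In at least $3T/4$ rounds neither lies in $\mathcal E_t$. In at least $T/2$ rounds, $(F_t)_{ij}$ is at least as far from $B^*_{ij}$ as the median is. Both happen in at least $T/4$ rounds, so
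$$(\hat B-B^*)_{ij}^2\le\frac4T\sum_{t:\ i,j\notin\mathcal E_t}(F_t-B^*)_{ij}^2.$$
Summing over $i,j\notin\mathcal E$ and using (11) bounds the squared error by $K^2/r$. In the original units this is (3).

Finally, if $\mathbb P(\xi_{ij}=0)\ge\rho$, every $\nu>0$ is admissible. The right side of (3) is $O(\nu n^2)$, which is below $1/2$ for $\nu=c/n^2$. This proves the exact statement. ∎

## IV. Proof of Theorems 2 and 3

We use Theorem 1 to learn the row space on most coordinates, and then decode one line at a time. A similar passage from partial to full recovery, without gross errors, appears in [11]. Write $\kappa=(\sqrt{1-\tau}-\sqrt\tau)^2$.

*1) Decoding one line.* The following lemma is proved in Appendix B.

**Lemma 6.** *Let $\mathcal V$ be a subspace of dimension at most $r$ on at most $n$ coordinates, given by a rational basis. Let $\mathcal E$ be a fixed unknown set of at most $m$ coordinates. Suppose each nonzero vector of $\mathcal V$ has at least $g>0$ nonzero coordinates outside $\mathcal E$. A vector $x\in\mathcal V$ is observed as in the Bernoulli model, except that observed coordinates in $\mathcal E$ are arbitrary.*

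*(a) There is a constant $c_1=c_1(\tau)$ such that, if $pg\ge c_1r(r+\log n)$ and $g\ge c_1rm$, a polynomial-time decoder finds $x$ with probability at least $1-n^{-2}$.*

*(b) For fixed $r$ and $0<\kappa'<\kappa$, a polynomial-time decoder fails with probability at most $(1+np)^r\exp(-\kappa'pg+O(pm))$.*

*In both cases the event that guarantees success does not depend on the basis of $\mathcal V$.*

*2) Finding the row space.* Put $\eta=\delta/8$ for Theorem 2, and let $\eta$ be a small constant for Theorem 3. Mark each of the $n^2$ positions independently with probability $\eta$. In both cases $\eta n=\Omega(n^{3/4})$, so with probability $1-o(1)$ every row has at most $2\eta n$ marks.

Apply the exact form of Theorem 1 to the marked observations. They form a Bernoulli sample of rate $\eta p$, and $\eta np=\Omega(\log n)$. By (1), with probability $1-o(1)$ we have $\hat B=B^*$ outside a set $\mathcal E$ of $m$ lines, where
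$$\frac mn=O\Big(\frac r{\sqrt{\eta np}}\Big)=O\Big(\frac\delta{r\sqrt{\log n}}\Big).\tag{12}$$

Draw $\ell=\lceil(r/\delta)\log^{1/4}n\rceil$ independent uniform rows $I$, and as many columns $J$. By (12), with probability $1-o(1)$ they avoid $\mathcal E$.

If the rows drawn so far do not span the row space, then some nonzero vector of the column space vanishes on all of them. The next row therefore enlarges the span with probability at least $\delta(B^*)$. By Markov's inequality, with probability $1-o(1)$ the rows $I$ span the row space, and likewise the columns $J$ span the column space.

In that case $\hat B_{IJ}=B^*_{IJ}$ has the same rank as $B^*$. Choose $I_0\subseteq I$ indexing a basis of its rows. Put $V^\top=B^*_{I_0,\cdot}$ and $\hat V^\top=\hat B_{I_0,\cdot}$. Then $B^*=UV^\top$ for a unique $U$, and the known matrix $\hat V$ agrees with $V$ outside $\mathcal E$.

*3) Recovering all rows and columns.* Condition on the marks, the marked data, $I$ and $J$. Since $A$ is fixed, the unmarked data still follow the Bernoulli model. For row $i$, apply Lemma 6 to the column span of $\hat V$, restricted to the unmarked positions of that row. Take $x$ to be the restriction of $\hat Vu_i$, where $u_i$ is the $i$-th row of $U$, and take $g=(\delta(B^*)-2\eta)n-m$. Recovering $x$ determines $u_i$.

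For Theorem 2 and large $n$, we have $g\ge\delta n/2$. Part (a) of Lemma 6 applies, by (12) and the hypothesis on $p$.

For Theorem 3(a), part (b) bounds the failure probability by
$$\exp\big(-(\kappa'(\delta-2\eta)-o(1))\,np\big).$$
This is $o(1/n)$ when $\eta$ is small and $\kappa'$ is close to $\kappa$.

In both cases a union bound recovers $U$, and hence the column space of $B^*$. Now decode each column in that space, using all its observations and $m=0$. The success event concerns a fixed subspace and does not depend on the basis we found, so reusing observations is harmless. A second union bound proves Theorems 2 and 3(a). ∎

*4) The converse.* After transposing if necessary, the row space contains an integer vector $v$ with $g=(\delta+o(1))n$ nonzero coordinates. Fix a set $R$ of $\lfloor n/\log n\rfloor$ rows. Let $u$ be uniform on $\{0,1\}^R$ and zero elsewhere. Put
$$B'=B^*+uv^\top,\qquad A=B^*+(\mathbf 1_R-u)v^\top.$$
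If $B^*x=0$ then $v^\top x=0$, so $B'x=0$. Otherwise $B'x$ has at least $\delta(B^*)n-|R|$ nonzero coordinates. So $B'$ has the same row space as $B^*$, and distance at least $\delta-o(1)$.

Recovering $B'$ means solving $|R|$ independent binary tests. In each, the optimal rule takes a majority among the observations on the support of $v$, and it errs with probability $1/2$ on a tie. Let $b=gp\sqrt{\tau(1-\tau)}$ and $l=\lfloor b\rfloor$. Since $p=O(\log n/n)$, the probability of exactly $l$ clean and $l$ corrupted observations is
$$\frac{g!\,\big(p^2\tau(1-\tau)\big)^l(1-p)^{g-2l}}{l!\,l!\,(g-2l)!}=(1+o(1))\Big(\frac{b^l}{l!}\Big)^2e^{-gp}=\Omega\Big(\frac{e^{-\kappa gp}}{1+b}\Big).$$
This is at least $n^{-1+\zeta-o(1)}$. All the tests therefore succeed with probability at most $\exp(-n^{\zeta-o(1)})$. Some value of $u$ does no better than this average, which proves Theorem 3(b). ∎

## Appendix

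### A. Proof of Lemma 1 and of (1)

We use three standard facts. The $\varepsilon$'s below are independent random signs.

- **Contraction** [24, Thm. 4.12]. If each $\varphi_a$ is $L$-Lipschitz and vanishes at $0$, then over any bounded set of vectors $t$, $\mathbb E\sup_t|\sum\varepsilon_a\varphi_a(t_a)|\le2L\,\mathbb E\sup_t|\sum\varepsilon_at_a|$.
- **Concentration** [25, Thm. 6.10]. A convex $L$-Lipschitz function of independent variables in $[-1,1]$ exceeds its mean by $Lt$ with probability at most $e^{-t^2/8}$.
- **Norm bound** [26]. If every line of a fixed $n\times n$ matrix $N$ has Euclidean norm at most $b$, then $\mathbb E\|\varepsilon\circ N\|=O(b+\|N\|_\infty\sqrt{\log n})$.

For a random pattern, the expected maximum number of entries in a line is $O(np+\log n)$. Symmetrization, the norm bound and concentration give $\|\mathbf 1_\Phi-p\mathbf J\|=O(\sqrt{np}+\sqrt{\log n})$ with probability at least $1-n^{-10}$. This proves (1).

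For Lemma 1, fix an entry and drop its subscripts. Let $e$ indicate membership in $\Omega_{\rm r}$, and put $u=(1-e)\psi(\xi)$ and $q=(1-e)\mathbf 1\{|\xi|\le\epsilon/2\}$. Define
$$f(y)=uy+(1-\epsilon/2)\,q\,\phi(y)-e|y|.$$
Let $H=B^*-F$, and let $y=cH$ with $c\in[0,1]$. Since $\psi$ is nondecreasing, $(\psi(\xi+H)-\psi(\xi))\,y\ge0$. If $|\xi|\le\epsilon/2$, this product is at least
$$|y|\min(|H|,1-\epsilon/2)\ge(1-\epsilon/2)\phi(y).$$
On any overwritten entry, $\psi(C-F)\,y\ge-|y|$. Hence $\psi(C-F)\,y\ge f(y)$ outside $\Omega_{\rm d}$, and $\psi(C-F)\,y\ge f(y)-3|y|$ on $\Omega_{\rm d}$.

A matrix with at most $d$ nonzero entries per line has operator norm at most $d$ times its largest entry. Therefore
$$\beta\langle G(F),Y\rangle\ge\sum W_{ij}f_{ij}(Y_{ij})-3d\|W\|_\infty K.\tag{13}$$

*The mean.* We have $\mathbb Eu=0$, $\mathbb Eq\ge\alpha$ and $\mathbb Ee\le\tau$. Moreover
$$\tau|y|\le(1-\epsilon)\alpha\,\phi(y)+\tau^2/(2\alpha).$$
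For $|y|\ge1$ this follows from the assumption on $\tau$, and for $|y|\le1$ from the AM–GM inequality. So $\mathbb Ef(y)\ge\beta\phi(y)-\tau^2/(2\alpha)$. Also $\sum W_{ij}\le n^2+n\|W-\mathbf J\|\le2n^2$. For every fixed $Y$, the definition of $K$ now gives
$$\sum W_{ij}\,\mathbb Ef_{ij}(Y_{ij})\ge\beta\phi_W(Y)-\beta\Delta K/2.\tag{14}$$

*The fluctuation.* Uniformly over $\|Y\|_*\le K$, the sum in (13) differs from its mean by at most three terms of the form
$$\Xi=\sup_{\|Y\|_*\le K}\Big|\sum W_{ij}(x_{ij}-\mathbb Ex_{ij})\varphi(Y_{ij})\Big|.$$
Here the $x_{ij}\in[-1,1]$ are independent, and $\varphi$ is $2$-Lipschitz with $\varphi(0)=0$. Symmetrize, condition on $x$, and apply contraction to the maps $t\mapsto W_{ij}x_{ij}\varphi(t/W_{ij})$ with $W_{ij}>0$. This gives $\mathbb E\Xi\le8K\,\mathbb E\|\varepsilon\circ W\|$.

Each line of $W$ has norm at most $\|W-\mathbf J\|+\sqrt n$. Also $\Xi$ is convex and $2K\|W\|_\infty$-Lipschitz in $x$. So with probability at least $1-n^{-10}$, all three terms are
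$$O\big(K(\|W-\mathbf J\|+\sqrt n+\|W\|_\infty\sqrt{\log n})\big).$$
This event involves neither $B^*$, nor $F$, nor the adversary. For large $c_0$, these terms and the last term of (13) total at most $\beta\Delta K/2$. With (14), this proves (4). ∎

### B. Proof of Lemma 6

Let $\chi_j=1$ if coordinate $j$ is observed, uncorrupted and outside $\mathcal E$. Let $\chi_j=-1$ for the other observed coordinates, and $\chi_j=0$ for unobserved ones.

(a) We reweight in the manner of [27] and then use $\ell_1$ regression, as in [19]. Let $v_j^\top$ be the rows of an integer basis matrix of $\mathcal V$. Start with weights $b_j=1$, and write $\Gamma=\sum b_j^2v_jv_j^\top$. While some leverage score $b_j^2v_j^\top\Gamma^{-1}v_j$ exceeds $L=4r/g$, halve the first such $b_j$. This rule does not depend on the basis.

Each halving multiplies $\det\Gamma$ by at most $1-3L/4\le e^{-3r/g}$. After $t$ halvings, fewer than $g$ weights have been halved more than $t/g$ times. The remaining $v_j$ span, so the Cauchy–Binet formula gives $\det\Gamma\ge4^{-rt/g}$. Since $\log4<3$, the process stops after polynomially many steps.

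Now every $y\in b\circ\mathcal V$ satisfies $\|y\|_\infty^2\le L\|y\|_2^2\le L\|y\|_\infty\|y\|_1$, so $\|y\|_\infty\le L\|y\|_1$. The decoder minimizes the $b$-weighted $\ell_1$ distance to the observations over $\mathcal V$. By the triangle inequality, it returns $x$ if $\Lambda(y)=\sum\chi_j|y_j|$ is positive for every nonzero $y\in b\circ\mathcal V$.

Put $\gamma=1/2-\tau$ and $\Lambda'(y)=\sum|\chi_jy_j|$. If $\|y\|_1=1$, then $\mathbb E\Lambda(y)\ge p(1-2\tau-2mL)\ge p\gamma$. By Bernstein's inequality, $\Lambda(y)\ge p\gamma/2$ and $\Lambda'(y)\le2p$, except with probability $2e^{-\Omega(p/L)}$.

The unit $\ell_1$ sphere of $b\circ\mathcal V$ has a $(\gamma/10)$-net of size at most $(30/\gamma)^r$. For large $c_1$, both bounds hold on the whole net with probability at least $1-n^{-2}$. As $\Lambda'$ is a seminorm, it is then at most $4p$ on the sphere. Finally $|\Lambda(y)-\Lambda(y')|\le\Lambda'(y-y')$, so $\Lambda\ge p\gamma/10$ on the sphere.

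(b) The decoder interpolates through every set of $\dim\mathcal V$ observed coordinates that determines a vector of $\mathcal V$. It returns the candidate agreeing with the most observations. Suppose that
$$\sum_{j:\,y_j\ne0}\chi_j>0\quad\text{for every nonzero }y\in\mathcal V.\tag{15}$$
Then the coordinates with $\chi_j=1$ determine $x$, so $x$ is a candidate. It also has more agreements than any $x+y$, so the decoder succeeds.

For a set $S$ of coordinates, let $N_S$ be the union of the supports of the vectors of $\mathcal V$ that vanish on $S$. Suppose $y$ violates (15). Among the observed zeros of $y$, choose a maximal set $S$ whose coordinate functionals are independent on $\mathcal V$. Then $|S|<r$, and $N_S$ has the same observed coordinates as the support of $y$. Also $N_S$ is disjoint from $S$ and has at least $g$ coordinates outside $\mathcal E$. So the failure probability is at most
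$$\sum_{|S|<r,\ N_S\neq\emptyset}p^{|S|}\;\mathbb P\Big(\sum_{j\in N_S}\chi_j\le0\Big).$$
The supremum of $1-(1-\tau)e^{-\lambda}-\tau e^\lambda$ over $\lambda>0$ is $\kappa$. Fix $\lambda$ at which it is at least $\kappa'$. Then $\mathbb Ee^{-\lambda\chi_j}$ is at most $e^{-\kappa'p}$ outside $\mathcal E$, and at most $\exp(pe^\lambda)$ on $\mathcal E$. Chernoff's bound and $\sum_{|S|<r}p^{|S|}\le(1+np)^r$ finish the proof. ∎

### C. Optimality of the Noise Rate

Split the columns into $r$ groups of size at most $2n/r$. On each pair of a row and a group, let $B^*$ equal $\pm a$ with an independent uniform sign, where $a^2=\nu^2r/(8np)$. Under sampling rate $p$ and $N(0,\nu^2)$ noise, the two values of one sign give laws at Kullback–Leibler divergence at most $1/2$.

By Pinsker's inequality, any estimator misses each entry by at least $a$ with probability at least $1/4$. Discarding $n/8$ lines removes at most $n^2/8$ entries. The expected squared error that remains is therefore at least $a^2n^2/8=\nu^2rn/(64p)$.

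### D. Finite Precision

Throughout the run $\Psi\le1501kT$, so every $s_a$ and $w_a$ is at least $\exp(-\mathrm{poly})$. By (6), the entries of $X$ are at most $\exp(\mathrm{poly})$. Comparing with $Z=0$ bounds the minimizers of (2) in the same way. The ellipsoid method thus solves (2) to additive accuracy $\exp(-\mathrm{poly})$ in polynomial time.

Let $G^\circ$ be the value of $G$ at an exact minimizer. The objective gap at $Z$ is the sum of two nonnegative terms. One is $4\Delta\|Z\|_*-\langle G^\circ,Z\rangle$. The other is the Bregman divergence of the loss, which is at least $\|G-G^\circ\|_F^2/\exp(\mathrm{poly})$ because the loss has a Lipschitz gradient. So (7) holds up to an exponentially small error. In Lemma 3, adding that error times $I$ to $Q$ makes $Q\succeq0$ and $\|Q^{1/2}P\|_F$ exponentially small, which suffices.

SVDs are computed with exponentially small backward error. The weights and the two factors of $X$ are stored to polynomially many bits, so $X$ keeps rank at most $3r$. The contradiction in Lemma 3, the bound (9) and the renewal of (6) all have constant slack, and each Shrink still lowers $\Psi$ by at least $1/2$. Only the constant in (10) changes. Stopping the algorithm once it exceeds that bound makes the running time polynomial on every input.
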